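\documentclass[aps,pre,reprint,longbibliography,floatfix]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,bm,mathtools}
\usepackage{microtype}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\CMS}{\mathcal C_{\mathrm{MS}}}
\newcommand{\w}{\bm w}
\newcommand{\wt}{\widetilde{\bm w}}
\newcommand{\y}{\bm y}
\newcommand{\x}{\bm x}
\newcommand{\uu}{\bm u}

\begin{document}

\title{Label Entropy Sets the Optimal Finite-Distance Loss Geometry of Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent simulations indicate that the low-loss volume around a trained neural network contracts earlier and more strongly when the labels are more mixed, while its rate of contraction at large distance hardly depends on the dataset. We derive an exact theory with these properties. We prove a finite-size upper bound on the Franz--Parisi local entropy that holds for every Lipschitz model and every training rule at a given weight norm. The data enter only through the label entropy per parameter, which under label noise is an explicit increasing function of the multiscale label-mixing complexity. For label noise, fully connected ReLU networks of fixed depth attain the bound in the thermodynamic limit, so it is the exact optimal profile. This profile is flat up to a critical radius. Its radial derivative then passes through a single minimum, which deepens and moves inward as the complexity grows. If the shell inverse temperature is smaller than the sample size, the derivative becomes exactly independent of the dataset beyond a second radius. We also determine the outer plateau of wide two-hidden-layer tanh networks and give a condition that forces finite-distance hardening.
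\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Statistical physics describes systems with many degrees of freedom by a few macroscopic quantities. Applied to learning, it regards the training set as quenched disorder and asks how much of parameter space is compatible with that disorder \cite{Gardner1988,Seung1992}. The answer depends on the data, and a basic problem is to identify the property of the data that matters.

The Franz--Parisi construction resolves this volume by distance from a reference solution \cite{Franz1995}. The resulting local entropy has been used to distinguish isolated solutions from wide, dense regions \cite{Baldassi2016,Baldassi2021}. Its analytical evaluation has relied mainly on replica calculations for shallow models. Recent rigorous work treats equilibrium free energies of single-layer networks \cite{Camilli2026a,Camilli2026b}, while for deep networks the local volume has been estimated by sampling \cite{Scherlis2025}.

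Bae and Jeong connected local entropy to the arrangement of the labels \cite{BaeJeong2026}. They measured label mixing among nearest neighbors by a multiscale complexity \(\CMS\) and sampled the neighborhood of trained tanh networks. Larger \(\CMS\) gave a deeper minimum of the radial derivative, generally closer to the reference. At large distance, the derivatives for different datasets nearly merged and left a persistent offset between the profiles. The normalized contraction rate initially increased with distance, an effect they called hardening. These findings are numerical, and their validity for other architectures was left open.

A separate line of work treats noisy weights as a code for the labels. It underlies description-length and PAC-Bayes accounts of flat minima \cite{Hinton1993,Hochreiter1997,Dziugaite2017}. It also shows that a network fitting noisy labels must store their entropy \cite{Harutyunyan2020,Nikolaou2026}, and that for random labels each stored nat removes one nat of loss \cite{Achille2019}. These results constrain the stored information or the mean loss. They do not determine a radial profile of the local entropy.

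In this work, we ask how large the local entropy can be for a given label ensemble and weight norm, when both the architecture and the training rule are free. We obtain an upper bound in closed form and show that ordinary ReLU networks attain it for label noise. The optimal profile has the inner minimum, the common outer derivative, the offset, and the hardening reported in Ref.~\cite{BaeJeong2026}, each as an exact property. The bound applies to any trained network with the given norm. For wide versions of the tanh architecture of Ref.~\cite{BaeJeong2026}, we match it from below at large distance.

Our tools come from channel coding, whose relation to spin glasses goes back to Sourlas \cite{Sourlas1989}. We use the cone picture of Shannon \cite{Shannon1959} and the H\"older argument of Arimoto \cite{Arimoto1973}. The bound is a counterpart, for spherical noise and logistic loss, of the correct-decoding exponent above capacity \cite{Dueck1979,Oohama2017}, which is also known to have a linear segment \cite{Joudeh2026}. The contributions here are the solution of the Franz--Parisi problem, the analysis of its radial shape, and its realization by networks in which every parameter is perturbed.

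The Methods define the models, relate \(\CMS\) to the entropy of the labels, and recall the local entropy. The Results derive the bound and its shape, and then turn to ReLU and tanh networks. Longer proofs are in the appendices. No step uses replicas or simulation.

\section{Methods}
\label{sec:methods}

\subsection{Learning models and trained references}
\label{sec:models}

We fix inputs \(\x_1,\ldots,\x_n\) and draw labels \(\y\in\{-1,+1\}^n\) from some distribution. A model assigns a score \(f_{\w}(\x_i)\) to each input, with \(\w\in\R^P\) and \(P\ge4\). It may be designed with knowledge of the inputs and the label distribution, but not of the realized labels. The loss is
\begin{equation}
  L(\w;\y)=\frac1n\sum_{i=1}^n
  \log\!\left[1+e^{-y_if_{\w}(\x_i)}\right].
\end{equation}
We will use the fact that
\begin{equation}
  p_{\w}(\y)=e^{-nL(\w;\y)}
  \quad\text{satisfies}\quad
  \sum_{\y}p_{\w}(\y)=1 .
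  \label{eq:normalization}
\end{equation}

A training rule is any map, possibly randomized, from \(\y\) to a reference \(\wt\). We make two assumptions. First,
\begin{equation}
  \|\wt\|^2\le QP .
  \label{eq:norm}
\end{equation}
Some such condition is needed, since the parameter scale sets the unit of distance \cite{Dinh2017}. Second, at the radius \(r\) under study, each map \(\w\mapsto f_{\w}(\x_i)\) has Lipschitz constant at most \(\Lambda\ge1\) on the ball
\begin{equation}
  \mathcal B=\{\w:\|\w\|\le\sqrt P(\sqrt Q+2r)\}.
\end{equation}
Only \(\log\Lambda\) enters the results. For fully connected tanh or ReLU networks of fixed depth with bounded inputs, \(\Lambda\) grows at most polynomially in \(P\).

\subsection{Dataset complexity and label entropy}
\label{sec:complexity}

Let \(C_k\) be the fraction of label mismatches between the samples and their \(k\) nearest neighbors. The complexity of Ref.~\cite{BaeJeong2026} is
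\begin{equation}
  \CMS=\frac1{q\,k_{\max}}\sum_{k=1}^{k_{\max}}C_k,
  \qquad
  k_{\max}=\lfloor\sqrt{n-1}\rfloor,
\end{equation}
where \(q\) is the mismatch probability after a random permutation of the labels. Our results involve the Shannon entropy \(H\) of \(\y\) at fixed inputs, through the rate
\begin{equation}
  R=H/P .
\end{equation}
We now relate the two quantities for the controlled ensembles of Ref.~\cite{BaeJeong2026}.

\subsubsection{Label noise}

Start from balanced clean labels \(\y^0\) of complexity \(\mathcal C_0<1\), and flip each label independently with probability \(\eta\le1/2\). Then
\begin{equation}
  H=n\,s(\eta),
  \quad
  s(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta).
\end{equation}
The expected product of any two distinct labels is multiplied by \((1-2\eta)^2\), and \(q\) remains \(1/2\) up to terms typically of order \(1/n\). At large \(n\), this gives \(1-\CMS=(1-2\eta)^2(1-\mathcal C_0)\) on average. Hence
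\begin{equation}
  R(\CMS)=\frac nP\,
  s\!\left(\frac12-\frac12\sqrt{\frac{1-\CMS}{1-\mathcal C_0}}\right),
  \label{eq:rate-complexity}
\end{equation}
which increases strictly on \(\mathcal C_0\le\CMS\le1\).

Suppose that the input dimension is fixed and the pairwise distances are distinct. By Stone's lemma, each point is then among the \(k\) nearest neighbors of at most \(\kappa k\) others, where \(\kappa\) depends only on the dimension \cite{Devroye1996}. One flip changes \(q\,\CMS\) by at most \((1+\kappa)/n\). The bounded-difference inequality \cite{Devroye1996} shows that \(\CMS\) fluctuates by only \(O(n^{-1/2})\).

\subsubsection{Exchange dynamics}

The synthetic labels of Ref.~\cite{BaeJeong2026} evolve by Kawasaki dynamics on a graph \(\mathcal E\) at inverse temperature \(\beta_{\mathrm{data}}\). If \(C_{\mathcal E}\) is the expected fraction of mismatched edges, the mean Ising energy is \(-|\mathcal E|(1-2C_{\mathcal E})\). In equilibrium,
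\begin{equation}
  \frac{\mathrm dH}{\mathrm dC_{\mathcal E}}
  =2\beta_{\mathrm{data}}|\mathcal E|>0 ,
\end{equation}
so the entropy again grows with the mixing.

A lower bound on \(H\) does not require equilibration. Suppose that the dynamics starts from uniformly random balanced labels and preserves the Ising measure at zero magnetization. The relative entropy to that measure cannot increase. At every time, therefore,
\begin{equation}
  H\ge\log\binom n{n/2}
  -2\beta_{\mathrm{data}}|\mathcal E|\,(q-C_{\mathcal E}).
  \label{eq:kawasaki}
\end{equation}

\subsection{Local entropy at fixed distance}
\label{sec:local-entropy}

Let \(\langle\cdot\rangle_r\) denote the average over \(\w=\wt+\sqrt P\,r\,\uu\), with \(\uu\) uniform on the unit sphere. We study the loss-dependent part of the local entropy,
\begin{equation}
  \phi(r\mid\wt,\y)=\frac1P\log
  \bigl\langle e^{-\beta L(\w;\y)}\bigr\rangle_r ,
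  \label{eq:local-entropy}
\end{equation}
and its mean \(\Phi(r)\) over labels and references. As in Ref.~\cite{BaeJeong2026}, we set \(g=\mathrm d\Phi/\mathrm dr\) and \(h=-g/r\). Hardening means that \(h\) increases with \(r\). Two dimensionless combinations appear throughout,
\begin{equation}
  b=\frac\beta n,
  \qquad
  \chi=\frac{\sqrt Q}r .
\end{equation}
In the thermodynamic limit, \(P\to\infty\) with \(n/P\to\alpha\), with \(b\), \(Q\), and \(r\) fixed, and with \(\log\Lambda=o(P)\).

Reference~\cite{BaeJeong2026} adds a penalty \(\lambda\|\w\|^2/2P\) to the loss. This can only lower \(\phi\), so our upper bounds remain valid. Expanding the square shows that the decrease equals \((\beta\lambda/2P)(\|\wt\|^2/P+r^2)\), with an error of at most \((\beta\lambda/P)\sqrt Q\,r\). That work also subtracts the value at a small radius \(r_0\). By Jensen's inequality, this raises the profile by at most \((\beta/P)\E\langle L\rangle_{r_0}\). We work with Eq.~\eqref{eq:local-entropy} itself.

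\section{Results}
\label{sec:results}

\subsection{A bound for every model and training rule}
\label{sec:bound}

Let \(c\) be the cosine between the displacement \(\uu\) and the reference. For \(0\le c<1\) and \(0\le t<1\), define
\begin{align}
  D(c)&=-\tfrac12\log(1-c^2),\\
  I(c)&=\tfrac12\log\frac{1+\chi^2+2\chi c}{1-c^2},\\
  E_t(\chi)&=\max_{0\le c<1}\,[\,tI(c)-D(c)\,].
\end{align}
Here \(D\) is the entropic cost of tilting the displacement toward the reference. The quantity \(I\) will turn out to be the information per parameter that survives on the tilted part of the shell. The central function of this paper is
\begin{equation}
  \Psi(r;R)=\sup_{0\le t<1,\ t\le b}\,[\,tR-E_t(\chi)\,].
  \label{eq:envelope}
\end{equation}

\emph{Result 1.} For every model and training rule of Sec.~\ref{sec:models}, every label distribution, and every \(r>0\),
\begin{equation}
  \Phi(r)\le-\Psi(r;H/P)+\frac\Delta P ,
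  \label{eq:main-bound}
\end{equation}
where
\begin{equation}
  \Delta=\min(b,1)\log\!\left[(\chi+2)^3(1+n\Lambda\sqrt P\,r)\right]
  +\tfrac12\log P .
\end{equation}
Moreover, let \(\mathcal Y\) be any set of labelings and let \(z>0\). For all but a fraction \(e^{-z}\) of \(\y\in\mathcal Y\), every reference obeying Eq.~\eqref{eq:norm} satisfies
\begin{equation}
  \phi(r\mid\wt,\y)\le
  -\Psi\!\left(r;\frac{\log|\mathcal Y|-z}P\right)+\frac\Delta P .
  \label{eq:counting-bound}
\end{equation}

To prove this, we compare the shell with a density that does not depend on the labels. Let \(S\) be the area of the unit sphere and \(\rho_*\) the radius of \(\mathcal B\). On \(\mathcal B\), define
\begin{equation}
  \pi(\w)=\frac{3\|\w\|^{3-P}}{S\rho_*^3},
  \quad
  e^{-K(\y)}=\int_{\mathcal B}\pi(\w)\,p_{\w}(\y)\dd^Pw .
\end{equation}
The density \(\pi\) is normalized, so Eq.~\eqref{eq:normalization} gives \(\sum_{\y}e^{-K(\y)}=1\).

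Next we give the shell a small thickness. Set \(\rho_0=\sqrt P\,r\) and \(\epsilon=\rho_0/(1+n\Lambda\rho_0)\). Let \(\nu\) be the density of \(\wt+\rho\uu\), with \(\rho\) uniform on \([\rho_0,\rho_0+\epsilon]\). Then \(\nu=1/(\epsilon S\rho^{P-1})\) on its support, which lies in \(\mathcal B\). Across the thickness, \(\log p_{\w}\) changes by at most \(n\Lambda\epsilon\le1\).

Fix \(t\) as in Eq.~\eqref{eq:envelope}. Since \(e^{-\beta L}=p_{\w}^{\,b}\le p_{\w}^{\,t}\), H\"older's inequality gives
\begin{align}
  \langle e^{-\beta L}\rangle_r
  &\le e^{t}\int\nu\,p_{\w}^{\,t}
  \notag\\
  &\le e^{t}e^{-tK(\y)}
  \left[\int\nu\left(\frac\nu\pi\right)^{t/(1-t)}\right]^{1-t}.
  \label{eq:holder}
\end{align}
On the support of \(\nu\), we have \(\|\w\|^2/\rho^2\le1+\chi^2+2\chi|c|\). Therefore
\begin{equation}
  \frac\nu\pi
  =\frac{\rho_*^3}{3\epsilon\rho^2}
  \left(\frac{\|\w\|}\rho\right)^{P-3}
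  \le\frac\Gamma3\,(1+\chi^2+2\chi|c|)^{(P-3)/2},
\end{equation}
with \(\Gamma=(\chi+2)^3(1+n\Lambda\rho_0)\). The cosine \(c\in[-1,1]\) has density \(A_P(1-c^2)^{(P-3)/2}\), where \(2A_P\le\sqrt P\). Bounding the integrand by its maximum over \(c\) yields
\begin{equation}
  \int\nu\left(\frac\nu\pi\right)^{t/(1-t)}
  \le\sqrt P\left(\frac\Gamma3\right)^{t/(1-t)}
  e^{(P-3)E_t/(1-t)} .
\end{equation}
We insert this into Eq.~\eqref{eq:holder}, use \(E_t\ge0\) and \(e<3\), and optimize over \(t\). For every labeling and every admissible reference,
\begin{equation}
  \phi(r\mid\wt,\y)\le-\Psi\bigl(r;K(\y)/P\bigr)+\Delta/P .
  \label{eq:pointwise}
\end{equation}

Because \(e^{-K}\) is a probability distribution, \(\E K\ge H\). The function \(\Psi\) is convex and nondecreasing in \(R\), so Jensen's inequality gives Eq.~\eqref{eq:main-bound}. Also, at most \(e^{-z}|\mathcal Y|\) labelings have \(K<\log|\mathcal Y|-z\). This gives Eq.~\eqref{eq:counting-bound} and completes the proof.

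The second form yields a statement in terms of \(\CMS\) alone. In fixed input dimension, let \(\mathcal Y\) contain all labelings whose complexity is within \(n^{-1/4}\) of a value \(\mathcal C\in(\mathcal C_0,1]\). By Sec.~\ref{sec:complexity}, the corresponding label-noise ensemble falls in \(\mathcal Y\) with probability tending to one. Its typical labelings have probability \(e^{-ns(\eta)+o(n)}\), so \(\log|\mathcal Y|\ge PR(\mathcal C)-o(n)\). Hence, for all but a fraction \(e^{-\sqrt n}\) of the labelings with this complexity,
\begin{equation}
  \phi(r\mid\wt,\y)\le-\Psi\bigl(r;R(\mathcal C)\bigr)+o(1)
\end{equation}
around every reference obeying Eq.~\eqref{eq:norm}. Some exceptions are unavoidable, because any one labeling can be built into the model.

\subsection{Inner contraction and the common outer derivative}
\label{sec:shape}

For \(R>0\), define the angle \(\psi\in(0,\pi/2)\) by \(\sin\psi=e^{-R}\). The profile changes its form at two radii,
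\begin{align}
  r_1&=\sqrt Q\,\tan\psi=\sqrt{\frac Q{e^{2R}-1}},
  \label{eq:r1}\\
  r_2&=\sqrt Q\,\sin\psi\sqrt{1+\frac{\tan^2\psi}{(1-b)^2}},
  \label{eq:r2}
\end{align}
where we set \(r_2=\infty\) if \(b\ge1\). Both finite radii decrease strictly with \(R\). We write \(g_*=-\partial_r\Psi\) and \(h_*=-g_*/r\).

\emph{Result 2.} The function \(\Psi\) vanishes for \(r\le r_1\). For \(r_1\le r\le r_2\),
\begin{equation}
  \Psi=R-\log\!\left[\chi\cos\psi+\sqrt{1-\chi^2\sin^2\psi}\,\right].
  \label{eq:inner}
\end{equation}
For \(r\ge r_2\),
\begin{equation}
  \Psi=bR-E_b(\chi).
  \label{eq:outer}
\end{equation}
The maximum in \(E_b\) is attained at the positive root \(c_b\) of
\begin{equation}
  (2-b)\chi c^2+(1-b)(1+\chi^2)c-b\chi=0 .
  \label{eq:cb}
\end{equation}
At fixed \(Q\) and \(b\), the profile has the following properties.

(i) The drop \(\Psi\) increases strictly with \(R\) whenever \(r>r_1\). At every radius, \(g_*\) is nonincreasing in \(R\).

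(ii) The derivative \(g_*\) is continuous. Beyond \(r_1\), it decreases strictly to a single minimum and then increases strictly toward zero. As \(R\) grows, the minimum becomes strictly deeper and moves strictly inward.

(iii) Beyond \(r_1\), the response \(h_*\) rises strictly from zero to a single maximum and then falls strictly.

(iv) If \(b<1\) and \(r\ge r_2\), then
\begin{equation}
  g_*(r)=-\frac br\,\frac{\chi(\chi+c_b)}{1+\chi^2+2\chi c_b}
  \label{eq:common}
\end{equation}
does not depend on \(R\). Two profiles with rates \(R'>R\) differ there by exactly \(b(R'-R)\).

Appendix~\ref{app:shape} gives the proof. It also establishes the equivalent form
\begin{equation}
  \Psi=\min_{0\le c<1}
  \bigl\{D(c)+\min(b,1)\,[R-I(c)]_+\bigr\},
  \label{eq:primal}
\end{equation}
where \([z]_+=\max(z,0)\). Through Eq.~\eqref{eq:rate-complexity}, each dependence on \(R\) becomes a dependence on \(\CMS\) in the same direction.

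The common branch requires a sufficiently high shell temperature. At large \(r\),
\begin{equation}
  g_*(r)\simeq
  \begin{cases}
    -\dfrac{bQ}{(1-b)\,r^3}, & \beta<n,\\[9pt]
    -\dfrac{\sqrt{Q(1-e^{-2R})}}{r^2}, & \beta\ge n .
  \end{cases}
  \label{eq:tails}
\end{equation}
For \(\beta\ge n\), the leading decay retains a dependence on the data. The network experiments of Ref.~\cite{BaeJeong2026} use \(\beta=100\) and \(n=512\), and thus belong to the first case.

\subsection{Attainment by ReLU networks}
\label{sec:attainment}

A bound valid for all models could lie far above anything a neural network can reach. We now show that it does not. Take inputs \(x_i=i/n\) and clean labels that change sign once along the line. Flip the labels independently with probability \(\eta\in(0,1/2]\), so that \(R=\alpha s(\eta)\) in the limit.

\emph{Result 3.} Fix positive \(\alpha\), \(b\), \(Q\), \(r\), and \(\varepsilon\). There is a sequence of fully connected ReLU networks, with depth bounded by an absolute constant and \(n/P\to\alpha\), that has the following property. Every labeling can be assigned a reference with zero training error and \(\|\wt\|^2\le QP\) so that
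\begin{equation}
  \liminf_{P\to\infty}\Phi(r)\ge-\Psi(r;R)-\varepsilon .
\end{equation}

Together with Result 1, this gives
\begin{equation}
  \sup\,\liminf_{P\to\infty}\Phi(r)=-\Psi(r;R).
  \label{eq:exact}
\end{equation}
The supremum may be taken over all models and training rules of Sec.~\ref{sec:models}, or only over ReLU networks with interpolating references. Equation~\eqref{eq:exact} for the general class extends to arbitrary distinct inputs and clean labels. It suffices to precede the network by a fixed map that sends the examples, sorted by clean label, to the points \(i/n\).

The construction is given in Appendix~\ref{app:relu}. Almost all parameters lie in one weight matrix, which stores the flips as codewords of a short error-correcting code. The other \(O(P^{3/4})\) parameters locate and decode the block that belongs to a given input. These parameters are perturbed like all the rest. However, restricting them to a polynomially small neighborhood of a working decoder costs only \(o(P)\) in the logarithm of the shell volume.

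A single network with a single training rule serves any bounded range of radii within \([r_1,r_2]\). On the outer branch, the rule depends on \(r\).

\subsection{Outer plateau of wide tanh networks}
\label{sec:tanh}

The same volume estimate gives a lower bound around references that were not optimized. Consider the architecture of Ref.~\cite{BaeJeong2026}, with two tanh layers of width \(m\) and a linear readout. For bounded inputs of fixed dimension, \(P\simeq m^2\).

We assume that a narrow teacher describes the predictable part of the labels. This means a network of the same form, with width \(o(m/\log m)\), squared norm \(o(P)\), and expected loss at most \(H/n+o(1)\). The assumption holds if the labels are drawn independently from the logistic probabilities of such a network. It holds for uniformly random labels, with the zero network as teacher. It also covers label noise on a half-space rule for inputs drawn from a density, since one nearly saturated unit per layer can output \(y_i^0\log[(1-\eta)/\eta]\).

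\emph{Result 4.} Let \(b<1\) and \(H/P\to R\). Consider any training rule that obeys Eq.~\eqref{eq:norm} and whose readout has squared norm \(o(P)\), uniformly over references. For every \(r>0\),
\begin{equation}
  -bR-o(1)\le\Phi(r)\le-bR+\frac{bQ}{2(1-b)r^2}+o(1).
  \label{eq:plateau}
\end{equation}

The proof is in Appendix~\ref{app:tanh}. Equation~\eqref{eq:plateau} fixes the outer plateau at \(-\beta H/P^2\cdot P/n\), that is, at \(-(\beta/P)\) times the label entropy per example, whichever optimizer produced the reference. All but a fraction \(\delta\) of this drop has occurred once \(r^2\ge Q/[2(1-b)R\delta]\).

Two conclusions follow for these networks in the limit. The profiles of two ensembles are offset by \(b(R'-R)\), with an error of at most \(bQ/[2(1-b)r^2]\). In addition, the mean of \(g\) over \([r,2r]\) has magnitude at most \(bQ/[2(1-b)r^3]\) for every ensemble. The dataset thus determines the offset, while the outer slope obeys a common bound.

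\section{Discussion}
\label{sec:discussion}

\subsection{When hardening must occur}

Reference~\cite{BaeJeong2026} showed that a fixed Hessian at a stationary reference cannot produce hardening. Result 1 supplies a sufficient condition for hardening that does not assume stationarity. For a smooth model, the expansion of the spherical mean at small radius gives
\begin{equation}
  h(0^+)=\frac1P\,\E\!\left[
  \beta\operatorname{tr}\nabla^2L-\beta^2\|\nabla L\|^2\right]
  \le\frac\beta P\,\E\operatorname{tr}\nabla^2L ,
\end{equation}
with all derivatives taken at the reference. If \(h\) were nonincreasing on \((0,r]\), then \(\Phi(0)-\Phi(r)\le h(0^+)r^2/2\). Since \(\Phi(0)=-\beta\E L/P\), this contradicts Eq.~\eqref{eq:main-bound} whenever
\begin{equation}
  P\,\Psi(r;H/P)>\Delta+\beta\,
  \E\!\left[L+\frac{r^2}2\operatorname{tr}\nabla^2L\right].
  \label{eq:hardening}
\end{equation}
Under this condition, \(h\) must rise somewhere inside the radius \(r\).

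Both derivatives of the logistic loss are bounded in magnitude by the loss itself. Consequently,
\begin{equation}
  \operatorname{tr}\nabla^2L\le
  L\max_i\left(\|\nabla f_{\w}(\x_i)\|^2
  +|\operatorname{tr}\nabla^2f_{\w}(\x_i)|\right).
\end{equation}
Large training margins therefore suppress both reference terms in Eq.~\eqref{eq:hardening}, whereas its left side depends only on the labels, \(Q\), \(b\), and \(r\). A confident fit makes the landscape flat at the reference but cannot postpone the contraction.

\subsection{A geometric picture of the three ranges}

About \(e^{PR}\) typical labelings must share the directions of parameter space. At best, each receives a cone of relative size \(e^{-PR}\), whose half-angle is \(\psi\). Seen from the origin, a typical shell point makes an angle \(\arctan(r/\sqrt Q)\) with the reference. It reaches the edge of the cone at \(r_1\). This is also the radius at which \(R\) equals the Gaussian capacity \(\frac12\log(1+Q/r^2)\) \cite{Shannon1959}.

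Beyond \(r_1\), the shell stays inside the cone only along directions tilted toward the reference. The marginal cost of retaining one nat of label information is the optimizer \(t_*\) of Eq.~\eqref{eq:envelope}, which grows with \(r\). Giving up the same nat costs \(b\) in Boltzmann weight. The two costs become equal at \(r_2\).

From there on, the shell retains \(I(c_b)\) nats per parameter, an amount set only by \(Q/r^2\) and \(b\). Any additional entropy in the labels is paid for at the fixed price \(b\). It shifts the profile without changing its slope. The retained fraction \(I(c_b)/R\) still depends on the dataset. Equal outer derivatives are therefore compatible with very different shell accuracies, as observed in Ref.~\cite{BaeJeong2026}.

\subsection{Optimal references and trained references}

The shape statements in Result 2 concern the optimal profile. A network trained by Adam may contract at a smaller radius, and we have not determined its inner profile. For such references we have proved the bound, the hardening condition, and the plateau under the assumptions of Result 4. We have not shown that a particular optimizer keeps \(Q\) bounded as the network grows.

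Result 1 can be evaluated at finite size. With \(n=512\), \(P=2461\), \(\beta=100\), and random labels, the formulas give \(r_1\approx1.73\sqrt Q\), \(r_2\approx2.05\sqrt Q\), and \(bR\approx0.028\). A comparison with Ref.~\cite{BaeJeong2026} would require the norms of its references, which may themselves vary with complexity. The correction to the lower bound in Eq.~\eqref{eq:plateau} is not small at these sizes.

Two observations of that work remain outside our results. The optimal profile is monotone, so it does not account for the interval with \(g>0\) found under strong label noise. The natural digit-pair tasks may also have very little label entropy at fixed inputs, in which case the bound says little about them.

\section{Conclusion}
\label{sec:conclusion}

We bounded the local entropy around the trained solutions of any Lipschitz model by a closed-form function of the label entropy, the weight norm, and the shell temperature. For label noise, the entropy is an explicit function of the multiscale complexity, and ReLU networks attain the bound.

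The resulting optimal profile gives exact form to the relation between dataset complexity and finite-distance geometry. Greater complexity moves the contraction inward and makes it stronger. For \(\beta<n\), it affects the outer range only through an additive constant. Wide tanh networks approach the same plateau around every reference that satisfies the norm conditions.

The theory suggests two measurements. One is to vary \(\beta\) across \(n\), where the common outer branch of the optimal profile disappears. The other is to record the reference norm and compare a sampled profile with \(-\Psi\). The gap would show how much solution volume a given architecture and optimizer leave unused.

\appendix

\section{Shape of the optimal profile}
\label{app:shape}

\subsection{Saddle point}

For \(0\le t<1\), the function
\begin{equation}
  tI-D=\frac t2\log(1+\chi^2+2\chi c)+\frac{1-t}2\log(1-c^2)
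  \label{eq:app-concave}
\end{equation}
is strictly concave in \(c\). Its maximizer \(c_t\) solves
\begin{equation}
  c\,e^{2I(c)}=\frac{t\chi}{1-t}.
  \label{eq:app-stationary}
\end{equation}
Since \(I\) is increasing, \(c_t\) increases with \(t\). At \(t=b\), this equation is Eq.~\eqref{eq:cb}.

For every admissible \(t\) and \(c\),
\begin{align}
  tR-E_t&\le D(c)+t\,[R-I(c)]
  \notag\\
  &\le D(c)+\min(b,1)[R-I(c)]_+ .
\end{align}
Both inequalities are equalities at \(c=c_t\) in three cases. These are \(t=0\) with \(I(0)\ge R\), any admissible \(t\) with \(I(c_t)=R\), and \(t=b<1\) with \(I(c_b)\le R\). The first case is \(r\le r_1\) and gives \(\Psi=0\).

For \(r>r_1\), define \(\omega\) by \(\sin\omega=\chi\sin\psi\), so that \(0<\omega<\pi/2-\psi\). The identity
\begin{multline}
  \sin^2(\psi+\omega)=\sin^2\psi+\sin^2\omega\\
  +2\sin\psi\sin\omega\cos(\psi+\omega)
\end{multline}
shows that \(c=\cos(\psi+\omega)\) has \(I(c)=R\). By Eq.~\eqref{eq:app-stationary}, this value equals \(c_t\) for
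\begin{equation}
  t=1-aT,
  \qquad
  a=\tan\psi,
  \quad
  T=\tan\omega .
\end{equation}
As \(r\) increases from \(r_1\), the variable \(T\) decreases from \(1/a\) to zero. The condition \(1-aT\le b\) is equivalent to \(r\le r_2\). In that range, the second case gives \(\Psi=-\log\sin(\psi+\omega)\), which is Eq.~\eqref{eq:inner}. For \(r>r_2\), we have \(c_b<\cos(\psi+\omega)\), and the third case gives Eq.~\eqref{eq:outer}. This also proves Eq.~\eqref{eq:primal}.

The saddle point \((t_*,c_*)\) is continuous in \((r,R)\). On each branch, its coordinates are either constant or stationary. Hence
\begin{equation}
  \partial_R\Psi=t_*,
  \qquad
  -g_*=\frac{t_*}r\,\frac{\chi(\chi+c_*)}{1+\chi^2+2\chi c_*}.
  \label{eq:app-derivatives}
\end{equation}
It follows that \(g_*\) is continuous and tends to zero at large \(r\), and that property (iv) holds. We have \(t_*>0\) for \(r>r_1\). Within each branch, \(\partial_R(-g_*)=\partial_rt_*\ge0\). Together with continuity, this proves property (i). Equation~\eqref{eq:tails} follows from \(c_b\simeq b\chi/(1-b)\) at small \(\chi\) and from the expansion of Eq.~\eqref{eq:inner}.

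\subsection{The extremum and its location}

On the outer branch, \(-g_*=\chi E_b'(\chi)/r\). For each \(c\ge0\), Eq.~\eqref{eq:app-concave} is convex and increasing in \(\log\chi\), and the maximum over \(c\) inherits this property. Thus \(\chi E_b'\) is positive and nondecreasing in \(\chi\). Both \(-g_*\) and \(h_*\) decrease strictly with \(r\) on this branch.

On the inner branch, differentiating \(-\log\sin(\psi+\omega)\) gives
\begin{equation}
  -g_*=\frac1{\sqrt Q\,\sin\psi}\,
  \frac{T^2}{\sqrt{1+T^2}}\,\frac{1-aT}{a+T}.
\end{equation}
Its logarithmic derivative with respect to \(\log T\) is
\begin{equation}
  F(T,a)=\frac1{1+T^2}+\frac a{a+T}-\frac{aT}{1-aT}.
\end{equation}
This decreases strictly from \(2\) to \(-\infty\) on \(0<T<1/a\), so it has a single zero \(T_0(a)\). Let
\begin{equation}
  r_{\mathrm p}=\sqrt Q\,\sin\psi\,\sqrt{1+T_0^{-2}}
\end{equation}
be the corresponding radius. Then \(-g_*\) has its only maximum at \(r_{\mathrm m}=\min(r_{\mathrm p},r_2)\). For \(h_*\), the logarithmic derivative is \(F+1/(1+T^2)\), which also decreases strictly. This proves property (iii).

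At \(F=0\), we have \(aT/(1-aT)>a/(a+T)\), or \(T(a+T)>1-aT\). For \(T\le1\), this implies \(a+T>1-aT\). For \(T>1\), the latter inequality is immediate. Therefore
\begin{equation}
  \partial_aF=\frac T{(a+T)^2}-\frac T{(1-aT)^2}<0
\end{equation}
at the zero. It follows that \(T_0\) decreases with \(a\) and that \(r_{\mathrm p}\) increases with \(a\). Since \(a\) decreases with \(R\), both \(r_{\mathrm p}\) and \(r_2\) move inward, and so does \(r_{\mathrm m}\).

Finally, take \(R'>R\) with maximizers \(r_{\mathrm m}'\ne r_{\mathrm m}\). Uniqueness of the maximum and property (i) give
\begin{equation}
  -g_*(r_{\mathrm m}';R')>-g_*(r_{\mathrm m};R')
  \ge-g_*(r_{\mathrm m};R).
\end{equation}
This completes property (ii).

\section{ReLU construction}
\label{app:relu}

By the saddle point of Appendix~\ref{app:shape}, we can choose \(c\in[0,1)\) and a fraction \(\varrho\in(0,1]\) such that
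\begin{equation}
  \varrho R<I(c),
  \qquad
  D(c)+b(1-\varrho)R\le\Psi+\varepsilon/4 .
  \label{eq:app-choice}
\end{equation}
For \(r\le r_2\), take \(\varrho=1\) and \(c\) slightly above \(c_*\). Otherwise, take \(c=c_b\) and \(\varrho\) slightly below \(I(c_b)/R\).

Set \(\gamma=1+cr/\sqrt Q\). At \(Q'=Q\) and \(\sigma=r\sqrt{1-c^2}\), the capacity \(\frac12\log(1+\gamma^2Q'/\sigma^2)\) equals \(I(c)\). We may therefore fix \(Q'<Q\) and \(\sigma<r\sqrt{1-c^2}\) with
\begin{equation}
  \varrho R<\tfrac12\log\!\left(1+\frac{\gamma^2Q'}{\sigma^2}\right),
  \quad
  \log\frac r\sigma\le D(c)+\frac\varepsilon4 .
  \label{eq:app-capacity}
\end{equation}
We then fix a small \(\delta>0\).

\subsection{Block code}

Divide the examples into blocks of \(N=\lceil\alpha\ell\rceil\), and assign \(\ell\) weights to each block. Let \(\bm e\in\{\pm1\}^N\) be the flip pattern of a block, and let \(J\) be its first \(\lfloor\varrho N\rfloor\) positions. With probability tending to one as \(\ell\to\infty\), the restriction \(\bm e_J\) lies in a typical set of size at most \(e^{\ell\varrho R+o(\ell)}\).

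Shannon's theorem states that every rate below the Gaussian capacity is achievable, with maximal error probability tending to zero under a power constraint on each codeword \cite{CoverThomas}. By Eq.~\eqref{eq:app-capacity}, the typical patterns thus have codewords \(\bm a\in\R^\ell\), with \(\|\bm a\|^2\le Q'\ell\), that can be recovered from \(\bm z=\gamma\bm a+\sigma\bm\xi\). Here \(\bm\xi\) is a standard Gaussian vector. Atypical patterns receive the zero vector.

Perturb these vectors to obtain \(2^N\) distinct vectors \(\bm a_{\bm e}\), one for each full pattern. The perturbations can be so small that the law of \(\bm z\) changes by at most \(1/\ell\) in total variation and \(\|\bm a_{\bm e}\|^2\le Q''\ell\), with \(Q''=(Q+Q')/2\).

For position \(k\) and clean label \(y^0\), define the score
\begin{equation}
  \mathcal F(\bm z,k,y^0)=
  \begin{cases}
    A\,y^0\,\widehat e_k(\bm z), & k\in J,\\
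    y^0\log[(1-\eta)/\eta], & k\notin J,
  \end{cases}
\end{equation}
where \(\widehat e_k\) is the decoded flip and \(A\ge1+\log[(1-\eta)/\eta]\). Its expected loss per example is at most \((1-\varrho)s(\eta)+e^{-A}+(A+1)o_\ell(1)\). Choose first \(A\) and then \(\ell\) so that this is below \((1-\varrho)s(\eta)+\delta\). Both now remain fixed as \(n\to\infty\).

One-hidden-layer networks with a bounded nonconstant activation are dense in \(L^1\) of any finite measure \cite{Hornik1991}, and a difference of two ReLUs is such an activation. The loss is 1-Lipschitz in the score. We may therefore replace \(\mathcal F\) by a one-hidden-layer ReLU network, clipped to \([-A,A]\), and keep the same strict bound.

A second such network \(\widetilde{\mathcal F}\) interpolates the finitely many values \(\widetilde{\mathcal F}(\bm a_{\bm e},k,y^0)=y^0e_k\). We pad both networks to the same width.

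\subsection{Architecture and references}

Set \(B=\lceil n^{1/4}\rceil\) and \(M=\lceil n/(\alpha\ell B)\rceil\). Write
\begin{equation}
  i-1=(jB+p)N+k,
\end{equation}
with \(0\le j<M\), \(0\le p<B\), and \(0\le k<N\). Block \((j,p)\) occupies the \(p\)th group of \(\ell\) rows in column \(j\) of a \(B\ell\times M\) matrix \(U\). This matrix has \(P_U=(1+o(1))n/\alpha\) entries.

For integers, \(\mathbf 1[i\ge i_0]=[i-i_0+1]_+-[i-i_0]_+\). A ReLU unit also passes a nonnegative value unchanged. Using these facts, we build eight hidden layers.

\begin{enumerate}
\item \(O(M)\) units of \(i\), from which \(j\), \(j^2\), \(v=pN+k\), and \(y^0\) are affine readouts.
\item Four units holding \(j\), \(j^2\), \(v\), and \(1+y^0\). The last two values are passed on for as long as they are needed.
\item \(M\) units \([1-(j-j')^2]_+=\delta_{jj'}\), one for each column \(j'\).
\item \(B\ell\) units with incoming matrix \(U\) and bias \(n\). Unit \(\mu\) outputs \(U_{\mu j}+n\), because all entries of \(U\) are \(O(\sqrt n)\) in \(\mathcal B\).
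\item Copies of these outputs, and \(O(B)\) units of \(v\) from which \(k\) and all indicators \(\mathbf 1[p=p']\) are affine readouts.
\item Gates \([U_{\mu j}+n-2n\,\mathbf 1[\mu\notin\text{group }p]]_+\), and a unit holding \(k\). Summing the gates over groups and subtracting \(n\) gives the selected block.
\item The hidden layer of \(\mathcal F\) or \(\widetilde{\mathcal F}\).
\item Two units that clip the score to \([-A,A]\).
\end{enumerate}

We add one idle unit, with zero outgoing weights, to the first layer. All parameters other than \(U\) and the two incoming parameters of this unit form the controller. Including the zero entries of the fully connected layers, the controller has \(O(M+B^2)=O(n^{3/4})\) parameters, each of size \(O(n^2)\). In particular, \(P=(1+o(1))P_U\).

Positive homogeneity lets us reduce the controller norm. Multiply the weights of the output and of every hidden layer except the fourth by \(n^{-2}\), and multiply each bias by the factor accumulated up to its layer. All controller entries become \(O(1)\), and the score is multiplied by \(n^{-16}\). We restore it with 64 additional controller layers of width two, which carry its positive and negative parts with gain \(n^{1/4}\) each. The squared norm of the controller is then \(o(P)\).

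The reference stores the vectors \(\bm a_{\bm e}\) in a matrix \(\widetilde U\), with unused blocks set to zero and an incomplete last block padded arbitrarily. Its controller implements \(\widetilde{\mathcal F}\). It classifies every example correctly, and its squared norm is at most \(Q''P+o(P)\le QP\).

\subsection{Shell volume}

If two coordinates of a uniform point on a sphere are discarded, the others are uniform in the ball of the same radius. We discard the two idle parameters. The remaining displacement is uniform in a ball of dimension \(P-2\) and logarithmic volume
\begin{equation}
  \tfrac P2\log(2\pi er^2)+o(P).
  \label{eq:app-ball}
\end{equation}

Consider \(U=\gamma\widetilde U+\sigma\bm\xi\), now with \(\bm\xi\in\R^{P_U}\). Let \(\mathcal A\) be the set of \(\bm\xi\) for which
\begin{equation}
  \bigl|\|\bm\xi\|^2-P_U\bigr|\le\delta P_U,
  \qquad
  |\bm\xi\cdot\widetilde U|\le\delta P,
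\end{equation}
and for which the controller implementing \(\mathcal F\) has loss at most \((1-\varrho)s(\eta)+2\delta\). The blocks are independent and their losses are bounded. By the law of large numbers and Markov's inequality, \(\mathcal A\) has Gaussian measure at least \(1/2\), except on labelings of total probability \(o(1)\). On \(\mathcal A\), the Gaussian density is at most \((2\pi e^{1-\delta})^{-P_U/2}\). The corresponding matrices \(U\) therefore have logarithmic volume at least
\begin{equation}
  \tfrac P2\log(2\pi e^{1-\delta}\sigma^2)-o(P).
  \label{eq:app-memory}
\end{equation}

Allow each controller parameter to vary by \(n^{-C}\) around the setting that implements \(\mathcal F\). Since \(\Lambda\) is polynomial, a sufficiently large constant \(C\) makes the change in loss \(o(1)\), whatever values the idle parameters take on the shell. This cube has logarithmic volume \(-O(n^{3/4}\log n)\).

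The squared displacement of all these configurations is at most \(P[c^2r^2+\sigma^2+O(\delta)]+o(P)\). For small \(\delta\), this is less than \(Pr^2\), so they lie in the ball. Equations~\eqref{eq:app-ball} and \eqref{eq:app-memory} give
\begin{equation}
  -\phi\le\log\frac r\sigma+b(1-\varrho)R
  +\delta\left(\tfrac12+2b\alpha\right)+o(1).
\end{equation}
For the exceptional labelings, we omit the loss condition from \(\mathcal A\). Clipping bounds the loss by \(A+1\), so \(-\phi=O(1)\) and their contribution to \(\Phi\) vanishes. Equations~\eqref{eq:app-choice} and \eqref{eq:app-capacity} now prove Result 3 for small \(\delta\).

On the inner branch, choose \(c(r)\) with \(I(c)\) equal to a constant slightly above \(R\), and let \(\sigma\) be a fixed fraction of \(r\sqrt{1-c^2}\). Since \((\chi+c)^2/(1-c^2)=e^{2I(c)}-1\), the ratio \(\gamma/\sigma\) is independent of \(r\). The same code, architecture, and references then apply on any bounded part of this branch, with only the input scale of \(\mathcal F\) changing.

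\section{Plateau of tanh networks}
\label{app:tanh}

For the upper bound in Eq.~\eqref{eq:plateau}, take \(t=b\) in Result 1. Applying \(\log(1+z)\le z\) to both terms of Eq.~\eqref{eq:app-concave} gives
\begin{equation}
  E_b\le\max_c\left[\frac b2(\chi^2+2\chi c)-\frac{1-b}2c^2\right]
  =\frac{b\chi^2}{2(1-b)} .
\end{equation}

For the lower bound, let \(m_0\) be the teacher width. In each hidden layer, select the \(m_0\) units whose incoming reference parameters have the smallest norm. Their incoming weights and biases, together with the whole readout, form \(k=O(m_0m)=o(P/\log P)\) coordinates. Assigning the teacher values to these coordinates, with zeros for connections to unselected units, makes the output equal to that of the teacher regardless of all other parameters.

The selected incoming reference parameters have squared norm at most \((m_0/m)QP\). The readout and the teacher have squared norm \(o(P)\) by assumption. The required displacement therefore has length \(d_*\) with \(d_*^2=o(P)\).

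On the shell, the displacement \(\bm z\) of \(k\) given coordinates has density
\begin{equation}
  \frac{\Gamma(P/2)}{\Gamma[(P-k)/2]\,(\pi Pr^2)^{k/2}}
  \left(1-\frac{\|\bm z\|^2}{Pr^2}\right)^{(P-k-2)/2},
\end{equation}
where \(\Gamma(\cdot)\) is the gamma function. Suppose that \(k+1\le P/2\) and \(\|\bm z\|^2\le Pr^2/2\). The ratio of gamma functions is then at least \((P/4)^{k/2}\), and the last factor is at least \(e^{-\|\bm z\|^2/r^2}\). The density is thus at least \((4\pi r^2)^{-k/2}e^{-\|\bm z\|^2/r^2}\).

We integrate over the cube of side \(2/(n\Lambda\sqrt k)\) centered at the teacher values. There the loss exceeds the teacher loss \(L_*\) by at most \(1/n\). For large \(P\),
\begin{equation}
  P\phi\ge-\beta L_*-b-\frac{(d_*+1)^2}{r^2}
  -k\log\!\left(\sqrt{\pi k}\,n\Lambda r\right).
\end{equation}
The last three terms are \(o(P)\), and \(\beta\E L_*\le bH+o(P)\). Averaging gives \(\Phi(r)\ge-bR-o(1)\), which proves Result 4.

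\end{document}
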